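\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\As}{As}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
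\newcommand{\gN}{\mathfrak{N}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ram}{\mathrm{ram}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{rem}[equation]{Remark}

\title[Galois stable Hecke orbits and applications]{Galois stable Hecke orbits of Hilbert newforms and application to the Gross conjecture in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/E$ be a Galois extension of totally real fields of degree $g\ge 2$ whose group has cyclic Sylow subgroups. We construct infinitely many Hilbert newforms over $F$ whose Galois conjugates are pairwise distinct and lie in a single Hecke orbit. For $F/E$ cyclic, we obtain one for almost every inert prime. From these we obtain, unconditionally, infinitely many absolutely simple abelian varieties over $E$ which have endomorphism field $F$ and are automorphic on $\GSpin_{2g+1}$.
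\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F/E$ be a Galois extension of totally real number fields, with group $G$ of order $g\ge 2$. Let $f$ be a Hilbert newform over $F$, of parallel weight $2$ and trivial character, with coefficient field $L$. We call $f$ {\it equivariant} if there is an injective homomorphism $G\to\Aut(L)$, $s\mapsto\tau_s$, such that
$$a_{s(\gp)}(f)=\tau_s(a_\gp(f))$$
for all $s\in G$ and almost all primes $\gp$. In other words, the $g$ conjugates of $f$ under $G$ are distinct, and they all belong to the Hecke orbit of $f$. In this paper, we show that equivariant newforms exist for every cyclic extension, and more generally whenever the Sylow subgroups of $G$ are cyclic.

Our motivation is the following conjecture \cite{gross}, \cite[Conjecture 5.1]{cd}. We write $\End^0$ for $\End\otimes\Q$.

\begin{conj}[Gross--Langlands]\label{conj:gross}
Let $B$ be an abelian variety over $E$ such that $K=\End_E^0(B)$ is a totally real field, and write $\dim B=g[K:\Q]$. For each $\kappa:K\hookrightarrow\C$, there is a globally generic cuspidal automorphic representation $\Pi_\kappa$ of $\GSpin_{2g+1}(\A_E)$ whose local parameter at every place is that of the $\kappa$-component of $H^1(B)$, in the unitary normalisation. In particular,
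$$L(B,s)=\prod_\kappa L(\Pi_\kappa,s-\tfrac12).$$
\end{conj}

Gross also predicts that each local component has a paramodular new vector whose level is the conductor. This is a purely local assertion, which we leave aside.

For abelian surfaces, potential automorphy is known by Boxer--Calegari--Gee--Pilloni \cite{bcgp}. For $g\ge3$, the available evidence concerns varieties which acquire more endomorphisms over $\Qbar$; see \cite{fg,mud} for structure theorems and potential automorphy results in that setting. Cunningham and Demb\'el\'e \cite{cd} proposed to obtain such evidence from equivariant newforms, by lifting them to $\GSpin_{2g+1}$. Their construction takes two things as input. The first is an equivariant newform. The second is an abelian variety attached to it, whose existence is in general an open problem \cite{blasius}.

Equivariance asserts that certain systems of eigenvalues are conjugate over $\Q$. It is therefore an irreducibility statement, of the same nature as the Maeda conjecture. To our knowledge, it has so far been established in two ways. One is to compute a given space of forms \cite{cd,dem,dk,17t7}. The other is to start from explicit families of Jacobians with real multiplication, which in large dimension are tied to cyclotomic fields \cite{ttv,ell,darmon}. Neither applies to an arbitrary $F$ nor, when $E=\Q$, to an arbitrary $g$. We prove the following.

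\begin{thm}\label{thm:main}
Let $F/E$ be a Galois extension of totally real fields of degree $g\ge2$. Assume that the Sylow subgroups of $G=\Gal(F/E)$ are cyclic; for example, that $G$ is cyclic or that $g$ is squarefree. Then there are infinitely many absolutely simple abelian varieties $B/E$, pairwise non-isogenous over $\Qbar$, such that:
\begin{enumerate}[(i)]
\item $K=\End^0_E(B)$ and $L=\End^0_{\Qbar}(B)$ are totally real fields, and $\dim B=[L:\Q]=g[K:\Q]$;
\item the Galois action on $L$ induces an isomorphism $G\simeq\Gal(L/K)$, and $B\times_EF$ is attached to an equivariant newform of squarefree level;
\item Conjecture~\ref{conj:gross} holds for $B$.
\end{enumerate}
\end{thm}

In particular, for every $g\geq 2$, the conjecture on $\GSpin_{2g+1}$ holds for infinitely many absolutely simple abelian varieties over $\Q$. In the cyclic case, we can also say at which levels the newforms occur.

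\begin{thm}\label{thm:density}
Let $F/E$ be a cyclic extension of totally real fields of degree $g\ge2$. Let $C/E$ be a semistable modular elliptic curve without complex multiplication, and $\gn$ the conductor of $C\times_EF$. Then, for all primes $\gq$ of $E$ which are inert in $F$ and lie outside a set of density zero, there is an equivariant newform of level $\gn\gq$ over $F$.
\end{thm}

The idea is to obtain the required irreducibility at a single prime $\ell$. We choose an inert prime $\gq$ at which the level of $C[\ell]$ can be raised over $F$, but not over $E$, and such that the level raising congruence fails modulo $\ell^2$. The $\gq$-new deformation ring is then a discrete valuation ring, and the monodromy at $\gq$ is a uniformiser. A local calculation shows that $G$ acts on its cotangent line through a faithful character.

The link between ramification in $L/K$ and congruences with base change forms goes back to Doi--Hida--Ishii \cite{dhi}. Our auxiliary primes are those of Ribet \cite{rib84} and Ramakrishna \cite{ram}. Such primes have been used before to control completions of coefficient fields, see \cite{cp,kr}. In the non-cyclic case we add them in pairs, an idea due to Khare--Larsen--Ramakrishna \cite{klr}. The descent of isogeny classes follows the method of Ribet \cite{rib04}. What is new here is the control of the action of $G$ on the deformation rings.

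Our results fall well short of Conjecture~\ref{conj:gross} itself. They say nothing about varieties with $\End_{\Qbar}(B)=\Z$, and they do not determine the degree of $K$. We also avoid, rather than solve, the open case of the Eichler--Shimura conjecture, since all our forms are Steinberg at some prime.

The paper is organised as follows. In Section~\ref{sec:def}, we collect the facts on deformation rings that we need, and give a criterion for equivariance. We prove Theorem~\ref{thm:density} in Section~\ref{sec:inert}. Section~\ref{sec:descent} deals with the associated abelian varieties, and Section~\ref{sec:noncyclic} with non-cyclic extensions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:gross}, and give some examples in Section~\ref{sec:examples}.

\section{\bf Hilbert newforms and deformation rings}\label{sec:def}

Throughout, newforms have parallel weight $2$ and trivial character, so that their coefficient fields are totally real. We write $G_F=\Gal(\Qbar/F)$, and $\epsilon$ for the $\ell$-adic cyclotomic character. Frobenius elements are arithmetic. A newform $f$ and an embedding $\iota:L\hookrightarrow\Qbar_\ell$ determine an irreducible representation $\rho_{f,\iota}:G_F\to\GL_2(\Qbar_\ell)$, with determinant $\epsilon$ and Frobenius traces $\iota(a_\gp(f))$. It satisfies local-global compatibility at all finite places \cite{car86,tay,ski}.

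\subsection{Good primes}
Let $f_0$ be a newform over $F$ without complex multiplication, of squarefree level $\gn$, with coefficient field $L_0$. Let $\lambda\mid\ell$ be a prime of $L_0$. We denote by $W\subset\Qbar_\ell$ the ring of integers of $L_{0,\lambda}$, and by $k$ its residue field. Let $\rho_0:G_F\to\GL_2(W)$ be the associated representation, and $\bar\rho$ its reduction. We say that $\lambda$ is {\it good} if:
\begin{enumerate}[1.]
\item $\ell\ge7$, $\ell$ is unramified in $F$ and in $L_0$, and $\ell\nmid \Nm\gp\,(\Nm\gp^2-1)$ for all $\gp\mid\gn$;
\item $\rho_0(G_F)=\{h\in\GL_2(W):\det h\in\Z_\ell^\times\}$, and $\bar\rho$ is ramified at all $\gp\mid\gn$;
\item $\rho_0$ is the only lift of $\bar\rho$ of the form $\rho_{f',\iota}$ with $f'$ a newform of level $\gn$.
\end{enumerate}

\begin{lem}\label{lem:good}
Assume that $f_0$ is attached to an abelian variety $A_0/F$ of dimension $[L_0:\Q]$ with $\End^0_{\Qbar}(A_0)=L_0$. Then all but finitely many $\lambda$ are good.
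\end{lem}

\begin{proof}
The statement about the image is due to Serre \cite{serre} and Ribet \cite[\S5]{rib76}, see also \cite{fal}. At $\gp\mid\gn$ the reduction of $A_0$ is toric, so $\bar\rho$ is ramified once $\ell$ is prime to $\gp$ and to the order of the component group. Finally, there are only finitely many newforms of level $\gn$. Two distinct systems of eigenvalues are congruent modulo only finitely many primes, which gives (3).
\end{proof}

From now on, $\lambda$ is good. Let $\gp\mid\gn$. The inertia invariants of $\ad^0\bar\rho$ at $\gp$ form a line isomorphic to $k(1)$. Since $\Nm\gp^2\not\equiv1\bmod\ell$, neither $\ad^0\bar\rho$ nor $\ad^0\bar\rho(1)$ has non-zero $G_{F_\gp}$-invariants. By local duality and the Euler characteristic formula, we get
\begin{equation}\label{eq:rigid}
H^i(F_\gp,\ad^0\bar\rho)=0\quad\text{for all } i \text{ and all }\gp\mid\gn.
\end{equation}
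So every lift of $\bar\rho$ with determinant $\epsilon$ is isomorphic to $\rho_0$ on $G_{F_\gp}$.

\subsection{Level raising primes}
We call a prime $w\nmid\ell\gn$ of $F$ a {\it level raising prime} if $\Nm w^2\not\equiv1\bmod\ell$, and the eigenvalues of $\bar\rho(\Frob_w)$ are $\eta\,\Nm w$ and $\eta$ for some $\eta\in\{\pm1\}$. We choose a Frobenius element $\Phi\in G_{F_w}$, and an element $t$ of the inertia group which generates its maximal pro-$\ell$ quotient.

\begin{lem}\label{lem:local}
Let $\rho$ be a lift of $\bar\rho|_{G_{F_w}}$, with determinant $\epsilon$, to a complete noetherian local $W$-algebra $(R,\gm)$ with residue field $k$. In a suitable basis, we have
$$\rho(\Phi)=\begin{pmatrix}\Nm w\,b^{-1}&0\\0&b\end{pmatrix},\qquad
\rho(t)=\begin{pmatrix}1&x\\0&1\end{pmatrix},$$
where $b\equiv\eta\bmod\gm$, $x\in\gm$ and $x(b^2-1)=0$.
\end{lem}

\begin{proof}
We diagonalise $\rho(\Phi)$ by Hensel's lemma. Inertia acts through its pro-$\ell$ quotient, so $\rho(\Phi)\rho(t)\rho(\Phi)^{-1}=\rho(t)^{\Nm w}$. Write $\rho(t)=1+(x_{ij})$, and let $I=(x_{11},x_{21},x_{22})$. Modulo $\gm I$, this relation gives
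$$(\Nm w-1)x_{11}=(\Nm w-1)x_{22}=(\Nm w-\Nm w^{-1})x_{21}=0.$$
Hence $I=\gm I$, and so $I=0$. The upper right entry gives the last assertion.
\end{proof}

We say that $\rho$ is {\it special} at $w$ if $b^2=1$. This means that $\rho$ is an extension of an unramified character $\psi$, with $\psi^2=1$, by $\psi\epsilon$. So it does not depend on the choices made.

\subsection{Deformation rings}
Let $Q$ be a finite set of level raising primes. Let $R^Q$ be the universal ring for the deformations of $\bar\rho$ which have determinant $\epsilon$, are finite flat at the primes above $\ell$, and are unramified outside $\ell\gn$ and $Q$. It is topologically generated by traces \cite{car94}. For each $w\in Q$, Lemma~\ref{lem:local} provides elements $x_w,b_w\in R^Q$. We set
$$R_Q=R^Q/(b_w^2-1:w\in Q).$$
We have $R^Q/(x_w:w\in Q)=R^\emptyset=R_\emptyset$. We will use the following known results.

\begin{thm}\label{thm:known}
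With the above assumptions, the following hold.
\begin{enumerate}[(i)]
\item The ring $R_Q$ is a finite $W$-module.
\item Every $W$-algebra homomorphism $R_Q\to\Qbar_\ell$ gives a representation of the form $\rho_{f,\iota}$, with $f$ a newform.
\item The Bloch--Kato Selmer group $H^1_f(F,\ad^0\rho_0\otimes\Q_\ell)$ is zero.
\end{enumerate}
\end{thm}

Part (ii) is the modularity lifting theorem, see \cite{kisin} and \cite[Theorem 5.2]{gee}. Part (i) is the finiteness statement which accompanies it, see \cite[\S10]{kw} and \cite[\S6]{snowden}. Part (iii) is in \cite{nt}.

\begin{lem}\label{lem:flat}
The ring $R_Q$ is finite and flat over $W$, and $R_\emptyset=W$. The newforms in Theorem~\ref{thm:known} (ii) have level $\gn\prod_{w\in Q}w$, and satisfy $a_\gp(f)=a_\gp(f_0)$ for all $\gp\mid\gn$.
\end{lem}

\begin{proof}
The framed local deformation rings with determinant $\epsilon$ which define $R_Q$ are formally smooth over $W$. Their relative dimension is $3+[F_v:\Q_\ell]$ at $v\mid\ell$, by Fontaine--Laffaille theory \cite[\S2.4.1]{cht}. It is $3$ at the primes dividing $\gn$ and at those in $Q$, by \eqref{eq:rigid} and Lemma~\ref{lem:local}. As $\bar\rho$ is totally odd, the Greenberg--Wiles formula shows that the Selmer and dual Selmer groups of $\ad^0\bar\rho$ have the same dimension $n$. Therefore $R_Q=W[[X_1,\ldots,X_n]]/(P_1,\ldots,P_n)$ for some $P_i$, see \cite[\S3]{gee}. By Theorem~\ref{thm:known} (i), the sequence $P_1,\ldots,P_n,\ell$ is regular. So $R_Q$ is flat.

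The behaviour of $f$ at $\ell\gn$ follows from \eqref{eq:rigid} and local-global compatibility. Let $w\in Q$. If $\rho_{f,\iota}$ were unramified at $w$, the ratio of its Frobenius eigenvalues would be $\Nm w$, and the local component of $f$ would not be generic. So this component is an unramified twist of the Steinberg representation.

By Condition (3), the artinian ring $R_\emptyset[1/\ell]$ is local, with residue field $W[1/\ell]$. Its tangent space is zero by Theorem~\ref{thm:known} (iii). Flatness then gives $R_\emptyset=W$.
\end{proof}

\subsection{The action of the Galois group}\label{subsec:action}
Assume now that there is a homomorphism $G\to\Aut(W)$, $s\mapsto\theta_s$, such that $\rho=\rho_0$ satisfies
\begin{equation}\label{eq:theta}
\Tr\rho(\tilde s\gamma\tilde s^{-1})=\theta_s(\Tr\rho(\gamma)),\qquad\gamma\in G_F,
\end{equation}
where $\tilde s\in G_E$ is any lift of $s$. Assume also that $Q$ is stable under $G$, and let $\rho$ be the universal deformation over $R_Q$. The representation $\gamma\mapsto\rho(\tilde s\gamma\tilde s^{-1})$ satisfies the same local conditions as $\rho$, and its reduction is isomorphic to $\theta_s\circ\bar\rho$. By universality, $\theta_s$ extends to an endomorphism of $R_Q$ for which \eqref{eq:theta} holds. Since $R_Q$ is generated by traces, this defines an action of $G$ on $R_Q$.

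\begin{prop}\label{prop:criterion}
Suppose that $R_Q$ has a minimal prime which is stable under $G$, and that $G$ acts faithfully on the corresponding quotient $\CO$. Then there is an equivariant newform $f$ of level $\gn\prod_{w\in Q}w$, with $a_\gp(f)=a_\gp(f_0)$ for $\gp\mid\gn$. Its coefficient field $L$ embeds $G$-equivariantly as a dense subfield of $\CO[1/\ell]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flat}, $\CO[1/\ell]$ is a finite field extension of $\Q_\ell$. We obtain a newform $f$, and an embedding $L\subset\CO[1/\ell]$ which sends $a_\gp(f)$ to the trace of $\Frob_\gp$ for almost all $\gp$. These traces generate $L$ as a field, and $\CO$ as a topological ring. By \eqref{eq:theta}, we have $\theta_s(a_\gp(f))=a_{s(\gp)}(f)$. So $\theta_s$ preserves $L$. As $L$ is dense, the action of $G$ on $L$ is faithful.
\end{proof}

\section{\bf Level raising at inert primes}\label{sec:inert}

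In this section, $F/E$, $C$ and $\gn$ are as in Theorem~\ref{thm:density}. By cyclic base change, $C\times_EF$ corresponds to a newform $f_0$ of level $\gn$. Let $\ell\equiv1\bmod 2g$ be a good prime for $f_0$. Here $W=\Z_\ell$, and $\rho_0$ extends to the representation $\rho_{C,\ell}$ of $G_E$. So \S\ref{subsec:action} applies, with $G$ acting trivially on $W$.

Let $\gq\nmid\ell$ be a prime of $E$ which is inert in $F$, and at which $C$ has good reduction. We say that $\gq$ is {\it $\ell$-admissible} if the eigenvalues $\alpha,\beta$ of $\rho_{C,\ell}(\Frob_\gq)$ lie in $\Z_\ell$, and can be ordered so that
\begin{equation}\label{eq:adm}
\beta\bmod\ell\text{ has order }2g,\qquad
\beta^{2g}\not\equiv1\bmod\ell^2,\qquad
\alpha^{2g}\not\equiv1\bmod\ell.
\end{equation}
In that case, let $w=\gq\CO_F$. We have $\beta^g\equiv-1$ and $\Nm w=(\alpha\beta)^g\equiv-\alpha^g\bmod\ell$. So $w$ is a level raising prime, with $\eta=-1$.

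\begin{thm}\label{thm:dvr}
Let $\gq$ be $\ell$-admissible. Then $R=R_{\{w\}}$ is a discrete valuation ring with residue field $\F_\ell$, on which $G$ acts faithfully. Consequently, there is an equivariant newform of level $\gn\gq$. If $L$ is its coefficient field, then $L^G$ has a prime with residue field $\F_\ell$ which is totally ramified in $L$.
\end{thm}

\begin{proof}
Let $x$ be the image of $x_w$ in $R$, and $\gm$ the maximal ideal of $R$. By Lemma~\ref{lem:flat}, we have $R^{\{w\}}/(x_w)=\Z_\ell$. This quotient corresponds to $\rho_0$, so it sends $b_w$ to $\beta^g$. It follows that
$$R/(x)=\Z_\ell/(\beta^{2g}-1)=\F_\ell.$$
Thus $\gm=(x)$. Since $R$ is flat over $\Z_\ell$, it is not artinian. So it is a discrete valuation ring with uniformiser $x$.

Let $\phi\in G_{E_\gq}$ be a Frobenius element. Its image $\sigma$ generates $G$, and we may take $\Phi=\phi^g$ in Lemma~\ref{lem:local}. Let $\rho$ be the universal deformation, written in the basis of that lemma. In the reduction of this basis, $\phi$ acts on $C[\ell]$ by $\diag(\alpha,\beta)$. By \eqref{eq:theta} and \cite{car94}, there is $h\in\GL_2(R)$ such that
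$$\rho(\phi\gamma\phi^{-1})=h\,\theta_\sigma(\rho(\gamma))\,h^{-1},\qquad\gamma\in G_F.$$
By Schur's lemma, $h$ is congruent modulo $\gm$ to a scalar multiple of $\diag(\alpha,\beta)$. We now take $\gamma=t$. As $\rho(\phi t\phi^{-1})=\rho(t)^{\Nm\gq}$, we get
$$\begin{pmatrix}0&\Nm\gq\,x\\0&0\end{pmatrix}
=h\begin{pmatrix}0&\theta_\sigma(x)\\0&0\end{pmatrix}h^{-1}.$$
Hence $\Nm\gq\,x\equiv\alpha\beta^{-1}\theta_\sigma(x)\bmod\gm^2$. Since $\Nm\gq=\alpha\beta$, this reads
$$\theta_\sigma(x)\equiv\beta^2x\bmod\gm^2.$$
The order of $\beta^2$ modulo $\ell$ is $g$. So $G$ acts faithfully on the line $\gm/\gm^2$, and Proposition~\ref{prop:criterion} applies. The last assertion holds because $G$ acts trivially on $R/\gm=\F_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:good} and the open image theorem \cite{serre}, there is $\ell_0$ such that every $\ell>\ell_0$ is good, and $G_F$ surjects onto $\prod_{\ell>\ell_0}\GL_2(\Z_\ell)$. By the Chebotarev density theorem, as $\gq$ runs over the inert primes, the classes of $\Frob_\gq$ in any finite number of the groups $\GL_2(\Z/\ell^2\Z)$, $\ell>\ell_0$, are independent and equidistributed.

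Let $\ell>\ell_0$ be congruent to $1$ modulo $2g$. Conditions \eqref{eq:adm} allow $\varphi(2g)(\ell-1)$ values of $\beta$ modulo $\ell^2$, and $\ell(\ell-1-2g)$ values of $\alpha$. Distinct pairs give distinct conjugacy classes, each with a centraliser of order $\ell^2(\ell-1)^2$. So the proportion of inert primes which are $\ell$-admissible is
$$\delta_\ell=\frac{\varphi(2g)(\ell-1-2g)}{\ell(\ell-1)}.$$
By Dirichlet's theorem, $\sum\delta_\ell$ diverges, and so $\prod(1-\delta_\ell)=0$. Therefore, the inert primes which are not $\ell$-admissible for any $\ell$ have density zero. We conclude by Theorem~\ref{thm:dvr}.
\end{proof}

\section{\bf Endomorphisms and descent of isogeny classes}\label{sec:descent}

Let $f$ be a newform over $F$ of squarefree level $\gN\ne(1)$, with coefficient field $L$. Since $f$ is special at some finite place, it transfers to a Shimura curve. So there is an abelian variety $A/F$ of dimension $[L:\Q]$, with an action of an order in $L$, such that
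$$V_\ell(A)\otimes\Qbar_\ell\simeq\bigoplus_{\iota:L\hookrightarrow\Qbar_\ell}\rho_{f,\iota},$$
see \cite{car86,zhang}. The summands are irreducible and pairwise non-isomorphic. So $\End^0_F(A)=L$ by Faltings \cite{fal}. The variety $A$ is semistable, with purely toric reduction at each $w\mid\gN$. The rational cocharacter group $Y_w$ of this torus has dimension one over $L$, and Frobenius acts on it by the scalar $a_w(f)=\pm1$.

\begin{lem}\label{lem:simple}
Suppose that the primes dividing $\gN$ generate $\Cl^+(F)\otimes\Z/2\Z$, where $\Cl^+(F)$ is the narrow class group. Then $\End^0_{\Qbar}(A)=L$. In particular, $A$ is absolutely simple.
\end{lem}

\begin{proof}
The algebra $D=\End^0_{\Qbar}(A)$ acts faithfully on $Y_w\simeq L$, and it contains $L$. So $Y_w$ is a simple $D$-module whose commutant is a subfield $Z$ of $L$, and $D=\End_Z(L)$. The group $G_F$ acts on $D$, fixing $L$ pointwise. By the Skolem--Noether theorem, it acts through a finite subgroup of $L^\times/Z^\times$. If $u\in L^\times$ has a power in $Z$, then its conjugates over $Z$ lie in $\{\pm u\}$, because $L$ is totally real. So this subgroup is killed by $2$.

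The field of definition $F'$ of $D$ is therefore an abelian extension of $F$ of exponent dividing $2$. It is unramified at all finite places, since $A$ is semistable \cite{rib75}. Each $w\mid\gN$ splits in $F'$, since its decomposition group acts on $Y_w$ by scalars. By class field theory, $F'=F$.
\end{proof}

\begin{prop}\label{prop:descent}
Assume that $f$ is equivariant, and let $K=L^G$. If $g$ is even, assume further that there is a prime $w\mid\gN$, unramified over $E$, such that $a_w(f)=1$ and the decomposition group of $w$ has odd index in $G$. Then there is an abelian variety $B/E$ with $\End^0_E(B)=K$ and $B\times_EF\sim A$. We have
\begin{equation}\label{eq:tate}
V_\ell(B)\otimes\Qbar_\ell\simeq\bigoplus_{\kappa:K\hookrightarrow\Qbar_\ell}\Ind_{G_F}^{G_E}\rho_{f,\tilde\kappa},
\end{equation}
where $\tilde\kappa$ is any extension of $\kappa$ to $L$.
\end{prop}

\begin{proof}
Let $X=\Res_{F/E}A$ and $\mathcal A=\End^0_E(X)$. The conjugate of $\rho_{f,\iota}$ by $s\in G$ is $\rho_{f,\iota\tau_s}$. Hence $X\times_EF\sim A^g$. Moreover, each $\Ind\rho_{f,\iota}$ is irreducible, and two of them are isomorphic if and only if the embeddings agree on $K$. By \cite{fal}, $\mathcal A\otimes\Qbar_\ell$ is a product of copies of $\mathrm M_g(\Qbar_\ell)$, with centre $K\otimes\Qbar_\ell$. So $\mathcal A$ is a central simple algebra of degree $g$ over $K$.

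Let $n$ be its index. As $K$ is totally real, Albert's classification gives $n\le2$. So $n=1$ if $g$ is odd. Suppose that $g$ is even. Let $v$ be the prime of $E$ below $w$, and $j$ the number of primes of $F$ above $v$, which is odd. By equivariance, all of these divide $\gN$ and have eigenvalue $1$. The variety $X$ has toric reduction at $v$, and the Frobenius invariants in the rational cocharacter group form the space $\bigoplus_{w'\mid v}Y_{w'}$. This is an $\mathcal A$-module of dimension $jg$ over $K$. A simple $\mathcal A$-module has dimension $ng$. So $n\mid j$, and again $n=1$.

Thus $\mathcal A\simeq\mathrm M_g(K)$, and $X\sim B^g$ for some $B$ with $\End^0_E(B)=K$. The other assertions follow.
\end{proof}

Let $C/E$ be a semistable elliptic curve, and $\gn$ its conductor over $F$. We say that $C$ is {\it adapted} to $F/E$ if it is modular, has no complex multiplication, and:
\begin{enumerate}[(a)]
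\item the primes dividing $\gn$ generate $\Cl^+(F)\otimes\Z/2\Z$;
\item if $g$ is even, some $w\mid\gn$ is unramified over $E$ and has a decomposition group of odd index in $G$.
\end{enumerate}
In (b), the residue degree of $w$ over $E$ is even. So $C$ has split multiplicative reduction at $w$, that is, $a_w=1$.

\begin{lem}\label{lem:adapted}
Given finitely many totally real Galois extensions of $E$ whose groups have cyclic Sylow $2$-subgroups, there is an elliptic curve adapted to all of them.
\end{lem}

\begin{proof}
For an integer $N>1$, the curve $y^2+xy=x^3+N$ has $c_4=1$ and discriminant $-N(1+432N)$. So it is semistable, with multiplicative reduction at the primes dividing $N$. In particular, it has no complex multiplication. It is modular over $\Q$ by \cite{wiles}, and hence over every totally real field by \cite{die}. By the Chebotarev density theorem, (a) and (b) hold when $N$ is divisible by a suitable finite set of primes.
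\end{proof}

\section{\bf Non-cyclic extensions}\label{sec:noncyclic}

When $G$ is not cyclic, there are no inert primes. In this section, we use pairs of split primes instead, to prove the following.

\begin{thm}\label{thm:noncyclic}
Assume that $G$ is not cyclic, but has cyclic Sylow subgroups. Then there are equivariant newforms of infinitely many squarefree levels which satisfy the hypotheses of Lemma~\ref{lem:simple} and Proposition~\ref{prop:descent}.
\end{thm}

By the theorem of H\"older, Burnside and Zassenhaus, we can write
$$G=\langle c\rangle\rtimes\langle\sigma\rangle,\qquad\sigma c\sigma^{-1}=c^r,$$
where the orders $e$ of $c$ and $m$ of $\sigma$ are coprime, $e>1$ is odd, and $m>1$. We will make $\sigma$ act on a residue field, and $c$ on a uniformiser.

\subsection{The residual representation}
Let $F_1=F^{\langle c\rangle}$, and let $C$ be adapted to both $F_1/E$ and $F/E$. We choose a large prime $\ell_1$ with $\ell_1\equiv1\bmod 2m$ and $\ell_1\equiv r\bmod e$. There are $\ell_1$-admissible primes for $F_1/E$, since $\delta_{\ell_1}>0$. So Theorem~\ref{thm:dvr} gives an equivariant newform $f_1$ over $F_1$. Let $L_1$ be its coefficient field, $\tau=\tau_\sigma$ and $K_1=L_1^{\langle\tau\rangle}$.

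The field $K_1$ has a prime with residue field $\F_{\ell_1}$ which is totally ramified in $L_1$. This prime is unramified in $K_1(\zeta_e)$. So its decomposition group in $\Gal(L_1(\zeta_e)/K_1)$ contains an element which acts as $\tau$ on $L_1$, and sends $\zeta_e$ to $\zeta_e^r$. Infinitely many degree one primes of $K_1$ have this element as their Frobenius. Let $\lambda\mid\ell$ be the prime of $L_1$ above one of them, with $\ell$ large. Then $\ell\equiv r\bmod e$, the residue field of $\lambda$ is $k=\F_{\ell^m}$, and $\tau$ induces the Frobenius automorphism of $W=W(k)$. As $r^m\equiv1\bmod e$, the ring $W$ contains a primitive $e$-th root of unity $\zeta$, and $\tau(\zeta)=\zeta^r$.

Let $f_0$ be the base change of $f_1$ to $F$, and $\gn$ its level. By Lemma~\ref{lem:simple}, the abelian variety attached to $f_1$ has geometric endomorphism algebra $L_1$. So $f_0$ has coefficient field $L_1$. By Lemma~\ref{lem:good}, we may assume that $\lambda$ is good for $f_0$, and that $\ell\nmid g$. We are then in the situation of \S\ref{subsec:action}, with $\theta_c=1$ and $\theta_\sigma=\tau$ on $W$.

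\subsection{Selmer groups modulo $\ell^2$}
Let $\Lambda=W/\ell^2W$, $V=\ad^0\rho_0\otimes\Lambda$ and $V^*=V(1)$. For $s\in G_E$, there is $h_s\in\GL_2(W)$, unique up to a scalar, such that $\rho_0(s\gamma s^{-1})=h_s\theta_s(\rho_0(\gamma))h_s^{-1}$. The formula $s\cdot X=h_s\theta_s(X)h_s^{-1}$ extends the action of $G_F$ on $V$ to a semilinear action of $G_E$. So $H^1(F,V)$ is a module over the skew group ring $P=\Lambda\rtimes G$.

For $V$, we impose the finite flat condition above $\ell$, and the unramified condition away from $\ell\gn$. At the primes dividing $\gn$, the local cohomology vanishes by \eqref{eq:rigid}. For $V^*$, we impose the orthogonal conditions. The Selmer group of $V$ is $\Der_W(R_\emptyset,\Lambda)$, which is zero by Lemma~\ref{lem:flat}. The local deformation rings are smooth, of the dimensions given in the proof of that lemma. So the Greenberg--Wiles formula shows that the Selmer group of $V^*$ is zero as well.

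We call a prime $w\nmid\ell\gn$ of $F$ {\it auxiliary} if it is totally split over $E$, and $\rho_0(\Frob_w)$ is conjugate to $\diag(2,1)$ modulo $\ell^2$. Auxiliary primes are level raising primes, and $G$ permutes them freely. At such a prime, $V\simeq\Lambda\oplus\Lambda(1)\oplus\Lambda(-1)$ and $\Nm w\equiv2\bmod\ell^2$. Therefore
$$H^1(F_w,V)=H^1_\ur(F_w,V)\oplus H^1_\ram(F_w,V),$$
where the summands are $H^1(F_w,\Lambda)$ and $H^1(F_w,\Lambda(1))$. Both are free of rank one over $\Lambda$, and the first is the unramified subgroup. There is a similar decomposition for $V^*$. Local duality pairs the unramified summand of each module perfectly with the ramified summand of the other.

By Poitou--Tate duality and the vanishing of the two Selmer groups, each element of $H^1_\ram(F_w,V)$ is the ramified component of a unique global class which satisfies the Selmer conditions away from $w$. The same holds for $V^*$. Let $Q$ be a finite $G$-stable set of auxiliary primes. By taking the unramified components of these global classes, we obtain a $P$-linear map
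$$\mathcal L_Q:\bigoplus_{w\in Q}H^1_\ram(F_w,V)\longrightarrow\bigoplus_{w\in Q}H^1_\ur(F_w,V).$$
Each $G$-orbit in $Q$ contributes a free $P$-module of rank one to either side.

The representation $\rho_0\bmod\ell^2$ is special at all $w\in Q$, so it defines a $G$-equivariant homomorphism $R_Q\to\Lambda$. A deformation of it to the dual numbers over $\Lambda$ is special at $w$ if and only if the unramified component of its class vanishes. This gives an isomorphism
\begin{equation}\label{eq:der}
\Der_W(R_Q,\Lambda)\simeq\ker\mathcal L_Q.
\end{equation}
The derivation attached to a cocycle $z$ sends the universal trace of $\gamma$ to $\Tr(z(\gamma)\rho_0(\gamma))$. So \eqref{eq:der} is compatible with the action of $c$.

\begin{lem}\label{lem:pairs}
Let $\delta\in\End_P(P)$. There are infinitely many sets $Q$, each a union of two orbits of auxiliary primes, such that $\ker\mathcal L_Q\simeq\ker\delta$ as $P$-modules.
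\end{lem}

\begin{proof}
Let $d_1,\ldots,d_n$ be the elements of the finite ring $\End_P(P)$. We choose distinct orbits $Q_1,\ldots,Q_n$ of auxiliary primes, and let $S$ be their union. For $w\in S$, we choose generators of $H^1_\ram(F_w,V)$ and $H^1_\ur(F_w,V)$, compatibly with the action of $G$. This identifies $\mathcal L_{Q_i}$ with an element $D_i\in\End_P(P)$. Let $z_w$ be a cocycle representing the global class attached to the generator of $H^1_\ram(F_w,V)$. Similarly, let $z_w^*$ be attached to the element of $H^1_\ram(F_w,V^*)$ which is dual to the generator of $H^1_\ur(F_w,V)$.

Let $H\subset G_F$ be the kernel of $\rho_0\bmod\ell^2$. We claim that the homomorphism
\begin{equation}\label{eq:onto}
(z_w,z_w^*)_{w\in S}:H\longrightarrow(V\oplus V^*)^S
\end{equation}
is surjective. Its image is stable under $G_F$, and it is enough to prove the claim modulo $\ell$. The $\F_\ell[G_F]$-modules $V/\ell$ and $V^*/\ell$ are simple, since the image of $\bar\rho$ contains $\SL_2(k)$. They are not isomorphic, since an element with image $\diag(2,2)$ acts by $1$ on the first and by $4$ on the second. The inertia group at $w$ is contained in $H$. Its generator maps to a vector which is zero outside the factor indexed by $w$, and whose two components in that factor are non-zero modulo $\ell$. This vector generates the factor, and the claim follows.

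Fix $\gamma_0\in G_F$ with $\rho_0(\gamma_0)=\diag(2,1)$, and generators of the free rank one modules $V/(\gamma_0-1)V$ and $V^*/(\gamma_0-1)V^*$. For $\gamma\in\gamma_0H$, let $u_w,u_w^*\in\Lambda$ be the coordinates of $z_w(\gamma)$ and $z_w^*(\gamma)$ in these modules. By the claim, we can choose $\gamma$ so that they take any prescribed values. By the Chebotarev density theorem, there are infinitely many auxiliary primes $w'\notin S$ which have Frobenius $\gamma$ in the field cut out by \eqref{eq:onto}.

Let $w'$ be one of them, and $Q'$ its orbit. Evaluation at Frobenius turns the generators just fixed into generators of $H^1_\ur(F_{w'},V)$ and $H^1_\ur(F_{w'},V^*)$. We take the generator of $H^1_\ram(F_{w'},V)$ which is dual to the latter, and let $z_{w'}$ be the corresponding global class. In these bases, we have
$$\mathcal L_{Q_i\cup Q'}=\begin{pmatrix}D_i&M_i\\U_i&D'\end{pmatrix},$$
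where the entries lie in $\End_P(P)$, and $D'$ does not depend on $i$. The map $U_i$ is determined by its $w'$-component, which is $(u_w)_{w\in Q_i}$. The map $M_i$ is determined by the coordinates of $z_{w'}$ at the primes $w\in Q_i$. In the reciprocity law $\sum_v\langle z_{w'},z_w^*\rangle_v=0$, only $w$ and $w'$ contribute. So these coordinates are the $-u_w^*$.

We may therefore choose $\gamma$ so that $U_i=1$ and $M_i=\delta+D_id_i$ for every $i$. We have no control over $D'$, but it is equal to $d_i$ for some $i$. For this $i$, the kernel of $\mathcal L_{Q_i\cup Q'}$ is isomorphic to that of $M_i-D_iD'=\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noncyclic}}
Let $N$ be the module $\Lambda$, with $c$ acting by $\zeta$ and $\sigma$ by $\tau$. This is a $P$-module because $\tau(\zeta)=\zeta^r$. It is a quotient of $P$, it is free over $\Lambda$, and $\ell\nmid g$. By averaging, we can write $P=N\oplus N'$. Let $\delta$ be multiplication by $\ell$ on $N$, and the identity on $N'$. Its kernel is $k$, with $c$ acting by $\zeta$. Let $Q$ be given by Lemma~\ref{lem:pairs}, and let $\gm$ be the maximal ideal of $R=R_Q$.

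By \eqref{eq:der} and duality over $\Lambda$, we have $\Omega_{R/W}\otimes_R\Lambda\simeq k$, with $c$ acting by a primitive $e$-th root of unity. So $\gm/(\gm^2,\ell)$ is a line. We lift a generator to an element $x\in\gm$ such that $\theta_c(x)=\xi x$, where $\xi\in W$ is a primitive $e$-th root of unity. Since $R$ is finite and flat,
$$R=W[x]\simeq W[X]/(T(X)),$$
where $T$ is monic of some degree $d$, and $T\equiv X^d\bmod\ell$.

The homomorphism $R\to\Lambda$ is invariant under $\theta_c$, and $\xi-1$ is a unit. So it sends $x$ to $0$, and $\Omega_{R/W}\otimes_R\Lambda=\Lambda/(T'(0))$. It follows that $T'(0)$ has valuation exactly one. On the other hand, $T(\xi X)=\xi^dT(X)$. So all the exponents which occur in $T$ are congruent modulo $e$, and hence congruent to $1$. Thus $T=XT_1$, where $T_1$ is an Eisenstein polynomial whose degree is a positive multiple of $e$.

The ring $R$ therefore has two minimal primes, with quotients $W$ and $\CO=W[X]/(T_1)$. These have different ranks, so both primes are stable under $G$. The subgroup of $G$ which acts trivially on the residue field of $\CO$ is $\langle c\rangle$, and it acts faithfully on the uniformiser $x$. So $G$ acts faithfully on $\CO$, and Proposition~\ref{prop:criterion} gives an equivariant newform $f$ of level $\gn\prod_{w\in Q}w$.

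This level is divisible by the conductor of $C\times_EF$, and $f$ has the same eigenvalues as $C\times_EF$ at the primes dividing that conductor. As $C$ is adapted to $F/E$, the hypotheses of Lemma~\ref{lem:simple} and Proposition~\ref{prop:descent} are satisfied. Varying $Q$ gives infinitely many levels. \qed

\section{\bf The Gross conjecture}\label{sec:gross}

For cyclic extensions, the following lift is constructed in \cite[\S3]{cd}. We include the argument, since we also need it for the groups of Section~\ref{sec:noncyclic}.

\begin{prop}\label{prop:lift}
Assume that $G$ is solvable. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_F)$, with trivial central character and trivial stabiliser in $G$. Then there is a globally generic cuspidal automorphic representation $\Pi$ of $\GSpin_{2g+1}(\A_E)$ whose local parameters are induced from those of $\pi$.
\end{prop}

\begin{proof}
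We apply automorphic induction \cite{ac,hen} along a tower of cyclic extensions. This gives a self-dual representation $\Pi'$ of $\GL_{2g}(\A_E)$ with the required parameters at all places. It is cuspidal because the stabiliser of $\pi$ is trivial. We decompose the exterior square of an induced parameter according to the $G$-orbits of unordered pairs of elements of $G$. For a large finite set of places $S$, we get
$$L^S(s,\Pi',\wedge^2)=\zeta_F^S(s)\prod_{\substack{\{u,u^{-1}\}\subset G\\u^2\ne1}}L^S(s,\pi\times\pi^u)\prod_{\substack{u\in G\\ u^2=1,\ u\ne1}}L^S(s,\As_u(\pi)\otimes\omega_u).$$
Here $\As_u$ is the Asai representation, and $\omega_u$ the quadratic character, of $F/F^{\langle u\rangle}$. The factors in the two products do not vanish at $s=1$, by Shahidi \cite{sha}. So the left hand side has a pole there.

By automorphic descent \cite{grs}, $\Pi'$ is then the transfer of a globally generic cuspidal representation of the split group $\SO_{2g+1}(\A_E)$. This transfer is compatible with the local correspondence at all places \cite{js}. We let $\Pi$ be the pullback of that representation to $\GSpin_{2g+1}(\A_E)$.
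\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is cyclic, we apply Theorem~\ref{thm:density} to a curve $C$ given by Lemma~\ref{lem:adapted}. By Proposition~\ref{prop:criterion}, the resulting newforms have the same eigenvalues as $C\times_EF$ at the primes dividing $\gn$. If $G$ is not cyclic, we apply Theorem~\ref{thm:noncyclic}. In both cases, we obtain equivariant newforms $f$, of infinitely many squarefree levels $\gN$, which satisfy the hypotheses of Lemma~\ref{lem:simple} and Proposition~\ref{prop:descent}.

Let $B$ be the abelian variety given by that proposition. We have $\End^0_{\Qbar}(B)=\End^0_F(B)=L$, so $B$ is absolutely simple. The group $G$ acts on this field with fixed field $\End^0_E(B)=K$, and $[L:K]=g$. This proves (i) and (ii).

For $\kappa:K\hookrightarrow\C$, let $\Pi_\kappa$ be the lift, given by Proposition~\ref{prop:lift}, of the automorphic representation attached to $f^{\tilde\kappa}$. Then (iii) follows from \eqref{eq:tate} and local-global compatibility. At a real place, both parameters consist of $g$ copies of that of the discrete series of weight $2$.

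Finally, the primes of $F$ dividing $\gN$ are exactly those at which $B$ does not have potentially good reduction. So distinct levels give distinct isogeny classes over $\Qbar$.
\end{proof}

\begin{rem}\label{rem:conductor}\rm
By the formula for the conductor of an induced representation, $\Pi_\kappa$ has conductor $\mathfrak d_{F/E}^2\,\Nm_{F/E}(\gN)$, where $\mathfrak d_{F/E}$ is the relative discriminant. So, for $F/E$ cyclic, Theorem~\ref{thm:density} gives $\gg X^{1/g}/\log X$ varieties $B$ for which this conductor has norm at most $X$.
\end{rem}

\section{\bf Examples}\label{sec:examples}

In this section, $E=\Q$ and $C=X_0(11)$. We consider two of the fields studied in \cite{cd}.

\subsection{The cubic field of conductor $7$}
Let $F=\Q(\zeta_7)^+$. Its narrow class number is one and its degree is odd, so $C$ is adapted to $F/\Q$. The inert primes are those congruent to $\pm2$ or $\pm3$ modulo $7$, and $11$ is one of them. So, for all inert primes $q$ outside a set of density zero, there is an equivariant newform of level $11q\,\CO_F$. It gives an absolutely simple abelian variety over $\Q$ which satisfies Conjecture~\ref{conj:gross} on $\GSpin_7$. The corresponding automorphic representations have conductor $7^4(11q)^3$.

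\subsection{The cyclotomic $\Z_2$-extension}
Let $F=\Q(\zeta_{2^{n+2}})^+$, which is cyclic of degree $g=2^n$ and has discriminant $2^{(n+1)g-1}$. By Weber's theorem, its narrow class number is odd. The inert primes are those congruent to $\pm3$ modulo $8$. In particular, $11$ is inert, so $C$ is adapted to $F/\Q$. We obtain the following.

\begin{prop}
Let $n\ge1$ and $g=2^n$. For all primes $q\equiv\pm3\bmod8$ outside a set of density zero, there is an absolutely simple abelian variety over $\Q$, with good reduction outside $\{2,11,q\}$ and endomorphism field $\Q(\zeta_{2^{n+2}})^+$, which satisfies Conjecture~\ref{conj:gross} on $\GSpin_{2g+1}$. The corresponding automorphic representations have conductor $2^{2(n+1)g-2}(11q)^g$.
\end{prop}

\begin{rem}\rm
For $n=3$, the field is $\Q(\zeta_{32})^+$ and the group is $\GSpin_{17}$. This is the setting of \cite[\S7]{cd}, where one abelian variety is obtained from a newform of level one, under the Eichler--Shimura conjecture. The varieties above exist unconditionally, at the price of two more primes of bad reduction. Our method does not give the existence of the variety of level one.
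\end{rem}

\end{document}
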